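\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}

\begin{document}

\begin{center}
{\large\bf Constant scalar curvature K\"ahler metrics on minimal models\\ without the $J$-equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\footnotesize We give a short proof of the theorem of Jian-Shi-Song on constant scalar curvature K\"ahler metrics near a semi-ample canonical class. A pointwise bound on a trace takes the place of the solution of the $J$-equation.}
\end{abstract}

\section{Introduction}

By the work of Chen-Cheng \cite{CC}, a K\"ahler class contains a constant scalar curvature K\"ahler (cscK) metric as soon as its Mabuchi K-energy is proper. On a given manifold, the problem is then to verify properness. Jian-Shi-Song \cite{JSS} did this near a semi-ample canonical class, and the purpose of this note is to give a simpler proof of their theorem.

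\begin{theorem}[\cite{JSS}]\label{main1}
Let $X$ be a compact K\"ahler manifold with semi-ample canonical bundle $K_X$, and let $[\omega]$ be a K\"ahler class. There is $\delta_{X,[\omega]}>0$ such that the class $[K_X]+\delta[\omega]$ contains exactly one cscK metric whenever $0<\delta<\delta_{X,[\omega]}$.
\end{theorem}

The K-energy is the sum of an entropy term and an energy term, and the difficulty is to bound the latter from below. In \cite{JSS}, one perturbs this term following Li-Shi-Yao \cite{LSY}, checks a cone condition on $(n-1,n-1)$-forms, and obtains a minimizer from the solution of the $J$-equation by Song-Weinkove \cite{SW}. The later treatments by Sj\"ostr\"om Dyrefelt \cite{SD}, Song \cite{So} and Hattori \cite{H} concern nef $K_X$. They also rest on existence theorems for the $J$-equation, namely Weinkove's criterion \cite{W} or the numerical criteria of G.~Chen \cite{GC} and Song \cite{So}.

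Our observation is that no minimizer is needed. Let $\eta\in[K_X]$ be a semi-positive form of maximal rank $\kappa$. The metric $\chi=\eta+\delta\omega$ satisfies
$$\tr_\chi\eta\leq\kappa,$$
while the average of $\tr_\chi\eta$ tends to $\kappa$ as $\delta\to0$. This one-sided bound is enough, because a geodesic from $0$ to a nonpositive potential has nonpositive initial velocity. The tangent line at $\chi$ then bounds the energy term from below, up to a small error that the entropy absorbs. The $J$-equation, the cone condition and the criterion of \cite{LSY} are all replaced by Lemma \ref{key}, which is proved by differentiating twice along one of Chen's smooth approximate geodesics \cite{C1}. Like the earlier proofs, ours uses \cite{CC} to pass from properness to existence. Approximate geodesics already underlie \cite{CC}, so they are not an additional prerequisite.

Several of the ideas are borrowed. The convexity of the energy term along geodesics, and its use to show that a critical point is a minimizer, are due to Chen \cite{C1,C2}. Tangent line estimates at non-critical points appear for instance in \cite{BB,Z}. The entropy estimate is Tian's. The choice of $\chi$, the limit of the average trace and the uniformity of Tian's exponent in $\delta$ come from \cite{JSS}, and are proved again below.

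With one more ingredient, the Moser-Trudinger inequality of Di Nezza-Guedj-Lu \cite{DGL}, the method also recovers the nef case. This is not used in the proof of Theorem \ref{main1}.

\begin{theorem}[\cite{SD,So}]\label{main2}
The conclusion of Theorem \ref{main1} holds if $K_X$ is only assumed to be nef.
\end{theorem}

\section{Proof}

We take $X$ connected of dimension $n$, and normalize $[K_X]=-[Ric(\omega)]$. For a K\"ahler form $\chi$ of volume $V=\int_X\chi^n$, write
$$\chi_\varphi=\chi+\ddbar\varphi,\qquad PSH(X,\chi)=\{\varphi\in C^\infty(X)~|~\chi_\varphi>0\},\qquad \mu_\varphi=V^{-1}\chi_\varphi^n.$$
The Monge-Amp\`ere energy $E$ and its twist $E_\eta$ by a closed real $(1,1)$-form $\eta$ are the standard functionals on $PSH(X,\chi)$ that vanish at $0$ and satisfy
\begin{equation}\label{var}
\frac{d}{dt}E(u)=\int_X\dot u\,\mu_u,\qquad
\frac{d}{dt}E_\eta(u)=\frac nV\int_X\dot u\,\eta\wedge\chi_u^{n-1}=\int_X\dot u\,(\tr_{\chi_u}\eta)\,\mu_u
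\end{equation}
along every smooth path $u=u_t$. Since $\frac{d}{ds}\int_X\varphi\,\mu_{s\varphi}=-\int_X|\partial\varphi|_{\chi_{s\varphi}}^2\mu_{s\varphi}\leq0$, we have
\begin{equation}\label{E}
E(\varphi)=\int_0^1\!\!\int_X\varphi\,\mu_{s\varphi}\,ds\geq\int_X\varphi\,\mu_\varphi.
\end{equation}

The K-energy, whose critical points are the cscK metrics, is given by the Chen-Tian formula \cite{C2}
$$K_\chi=H+E_{-Ric(\chi)}-ncE,\qquad H(\varphi)=\int_X\log\frac{\mu_\varphi}{\mu_0}\,\mu_\varphi,\qquad c=\frac{[K_X]\cdot[\chi]^{n-1}}{[\chi]^n}.$$
For a smooth function $f$, integration by parts gives $E_{\ddbar f}(\varphi)=\int_Xf(\mu_\varphi-\mu_0)$, which is bounded. Hence for any form $\eta\in[K_X]$,
\begin{equation}\label{K}
K_\chi\geq H+E_\eta-ncE-C.
\end{equation}
Here and below, $C$ is a constant that may depend on the reference forms but not on $\varphi$. Jensen's inequality for the probability measure $\mu_\varphi$ gives, for every continuous function $g$,
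\begin{equation}\label{jensen}
\int_Xg\,\mu_\varphi\leq H(\varphi)+\log\int_Xe^g\mu_0.
\end{equation}

The K-energy is called proper if $K_\chi\geq c_1I-C$ on $PSH(X,\chi)$ for some $c_1>0$, where $I(\varphi)=\int_X\varphi(\mu_0-\mu_\varphi)$. Both $K_\chi$ and $I$ are unchanged by adding a constant to $\varphi$. It is therefore enough to consider $\sup_X\varphi=0$, and in that case $I(\varphi)\leq\int_X|\varphi|\,\mu_\varphi$.

We use three general results, valid on every compact K\"ahler manifold $(X,\chi)$.

\begin{theorem}[Theorem 4.1 of \cite{CC}]\label{ChCh}
If $K_\chi$ is proper, then $[\chi]$ contains a cscK metric.
\end{theorem}

\begin{theorem}[\cite{T}]\label{tian}
There are $\alpha,C>0$ such that $\int_Xe^{-\alpha\varphi}\chi^n\leq C$ for all $\varphi\in PSH(X,\chi)$ with $\sup_X\varphi=0$.
\end{theorem}

\begin{theorem}[\cite{C1}]\label{chen}
For any $\varphi\in PSH(X,\chi)$ and any small $\ve>0$, there is a path $u_t\in PSH(X,\chi)$, smooth on $X\times[0,1]$, with $u_0=0$, $u_1=\varphi$ and
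\begin{equation}\label{geo}
\big(\ddot u-|\partial\dot u|^2_{\chi_u}\big)\mu_u=\ve\mu_0.
\end{equation}
\end{theorem}

Only the existence of these paths is needed, with no estimate as $\ve\to0$. The following lemma is the main step.

\begin{lemma}\label{key}
Let $\eta\geq0$ be a closed $(1,1)$-form with $\tr_\chi\eta\leq\kappa$ for a constant $\kappa$. Then
$$E_\eta(\varphi)\geq\kappa E(\varphi)$$
for all $\varphi\in PSH(X,\chi)$ with $\varphi\leq0$.
\end{lemma}

\begin{proof}
Let $u_t$ be the path in Theorem \ref{chen}. By (\ref{geo}) it is convex in $t$, so $\dot u_0\leq u_1-u_0=\varphi\leq0$. Differentiating (\ref{var}) and integrating by parts, we obtain
\begin{align*}
\frac{d^2}{dt^2}E(u)&=\int_X\big(\ddot u-|\partial\dot u|^2_{\chi_u}\big)\mu_u=\ve,\\
\frac{d^2}{dt^2}E_\eta(u)&=\frac1V\int_X\Big(n\,\ddot u\,\eta\wedge\chi_u^{n-1}-n(n-1)\sqrt{-1}\partial\dot u\wedge\overline\partial\dot u\wedge\eta\wedge\chi_u^{n-2}\Big).
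\end{align*}
At a given point, choose coordinates in which $\chi_u$ is the identity and $\eta$ is diagonal with entries $\lambda_j\geq0$. The last integrand equals
$$\sum_j\lambda_j\Big(\ddot u-\sum_{k\neq j}|\partial_k\dot u|^2\Big)\chi_u^n,$$
which is nonnegative by (\ref{geo}). Thus $G(t)=E_\eta(u_t)-\kappa E(u_t)$ satisfies $G(0)=0$ and $G''\geq-\kappa\ve$, and so
\begin{equation}\label{tangent}
E_\eta(\varphi)-\kappa E(\varphi)\geq G'(0)-\frac{\kappa\ve}{2}=\int_X\dot u_0\,(\tr_\chi\eta-\kappa)\,\mu_0-\frac{\kappa\ve}{2}.
\end{equation}
Both $\dot u_0$ and $\tr_\chi\eta-\kappa$ are nonpositive, so the integral is nonnegative. Now let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Choose $m$ such that $|mK_X|$ is base point free. Pulling back a multiple of the Fubini-Study form gives a smooth form $\eta\geq0$ in $[K_X]$. Let $\kappa\in\{0,\dots,n\}$ be its maximal rank, and put $\chi=\eta+\delta\omega$ with $0<\delta<1$. The eigenvalues of $\eta$ with respect to $\chi$ lie in $[0,1]$, and at most $\kappa$ of them are nonzero. Hence $\tr_\chi\eta\leq\kappa$.

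The volume of $\chi$ is $V(\delta)=\delta^{n-\kappa}P(\delta)$, where $P$ is a polynomial with $P(0)=\binom n\kappa\int_X\eta^\kappa\wedge\omega^{n-\kappa}>0$. Since $\eta=\chi-\delta\omega$,
\begin{equation}\label{limit}
nc=n-\frac{\delta V'(\delta)}{V(\delta)}=\kappa-\frac{\delta P'(\delta)}{P(\delta)}\longrightarrow\kappa\qquad\text{as }\delta\to0.
\end{equation}

Let $\alpha$ be the exponent in Theorem \ref{tian} for the K\"ahler form $\eta+\omega$. It does not depend on $\delta$. Any $\varphi\in PSH(X,\chi)$ with $\sup_X\varphi=0$ belongs to $PSH(X,\eta+\omega)$, so (\ref{jensen}) with $g=-\alpha\varphi$ gives
\begin{equation}\label{ent}
H(\varphi)\geq\alpha\int_X|\varphi|\,\mu_\varphi-C.
\end{equation}
Using (\ref{K}) and Lemma \ref{key}, and then (\ref{E}) and (\ref{ent}), we find
$$K_\chi(\varphi)\geq H(\varphi)+(\kappa-nc)E(\varphi)-C\geq\big(\alpha-|\kappa-nc|\big)\int_X|\varphi|\,\mu_\varphi-C.$$
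By (\ref{limit}), the coefficient is positive for all sufficiently small $\delta$. Then $K_\chi$ is proper, and Theorem \ref{ChCh} gives a cscK metric $\chi_\psi\in[K_X]+\delta[\omega]$.

Uniqueness is a standard consequence of properness, and we recall the argument. By Berman-Berndtsson \cite{BB}, two cohomologous cscK metrics differ by an element of $\mathrm{Aut}_0(X)$. It thus suffices to show that every real holomorphic vector field is Killing for $\chi_\psi$. By Lichnerowicz \cite{L}, such a field on a compact cscK manifold is the sum of a Killing field and a holomorphic gradient field $Z=\frac12\nabla f$. The flow $\sigma_t$ of $Z$ satisfies $\sigma_t^*\chi_\psi=\chi_{\psi_t}$, where $\psi_t=\psi+\int_0^tf\circ\sigma_s\,ds$. All these metrics are cscK, so $K_\chi(\psi_t)$ is constant, and $I(\psi_t)$ is bounded above by properness. Moreover, $\frac{d}{dt}E(\psi_t)=\int_Xf\mu_\psi$ is constant. The function $j(t)=\int_X\psi_t\,\mu_0-E(\psi_t)$ therefore has
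$$j''(t)=\frac12\int_X\big(|\nabla f|^2\circ\sigma_t\big)\mu_0\geq0,$$
while $j(t)\leq I(\psi_t)$ by (\ref{E}). A convex function on $\mathbb R$ that is bounded above is constant, so $Z=0$.
\end{proof}

When $K_X$ is only nef, the trace bound holds up to an error that is small in $L^n$, and the entropy absorbs this error as well.

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume $n\geq2$, since a nef canonical bundle on a curve is semi-ample. Let $\kappa$ be the largest integer with $[K_X]^\kappa\cdot[\omega]^{n-\kappa}\neq0$, so that (\ref{limit}) still holds. Choose $\eta_0\in[K_X]$ with $\eta_0+\omega>0$, and let $\alpha$ be the exponent in Theorem \ref{tian} for $\eta_0+\omega$. Fix any $\delta\in(0,1)$ with $|\kappa-nc|\leq\alpha/4$. Put $p=\frac n{n-1}$, and write $\|\varphi\|_q$ for the norm of $\varphi$ in $L^q(\mu_\varphi)$.

We claim that there is $a>0$ such that, for every K\"ahler form $\chi\in[K_X]+\delta[\omega]$ and every $\varphi\in PSH(X,\chi)$ with $\sup_X\varphi=0$,
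\begin{equation}\label{ent2}
\alpha\|\varphi\|_1\leq H(\varphi)+C,\qquad a\|\varphi\|_p\leq H(\varphi)+C,
\end{equation}
where only $C$ depends on $\chi$. Indeed, changing the reference form within the class changes the normalized potential and the entropy of each metric by uniformly bounded amounts. The first inequality thus follows like (\ref{ent}), by taking potentials relative to $\eta_0+\delta\omega$. For the second it is enough to treat one $\chi$, which we may rescale to have volume one. Theorem B of \cite{DGL}, for our value of $p$, provides $a,C>0$ with
$$\int_X\exp\big(a\|\psi\|_p^{1-p}|\psi|^p\big)\mu_0\leq C$$
for all $\psi\in PSH(X,\chi)$ with $\sup_X\psi=-1$. Taking $\psi=\varphi-1$ and applying (\ref{jensen}) proves the claim.

We now choose $\chi$. For $0<\tau<\delta$, take a K\"ahler form $\theta\in[K_X]+\tau[\omega]$ and set
$$\chi=\theta+(\delta-\tau)\omega,\qquad h=\max(\tr_\chi\theta-\kappa,0).$$
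If $\kappa=n$, then $h=0$. Suppose $\kappa<n$. The eigenvalues $\lambda_j$ of $\theta$ with respect to $\chi$ lie in $[0,1]$, so $h\leq n$. They satisfy $\sum_j\lambda_j-\kappa\leq e_{\kappa+1}(\lambda)$, where $e_{\kappa+1}$ is the elementary symmetric polynomial: both sides are affine in each $\lambda_j$, and at the vertices of $[0,1]^n$ the inequality reads $k-\kappa\leq\binom k{\kappa+1}$. By the definition of $\kappa$,
$$\int_Xh^n\mu_0\leq n^{n-1}\binom n{\kappa+1}\frac{[\theta]^{\kappa+1}\cdot[\chi]^{n-\kappa-1}}{[\chi]^n}\longrightarrow0\qquad\text{as }\tau\to0.$$
In either case we can fix $\tau$ so that $\|h\|_{L^n(\mu_0)}\leq a/2$.

Let $\varphi\in PSH(X,\chi)$ with $\sup_X\varphi=0$, let $u_t$ be the path in Theorem \ref{chen}, and put $v_t=\max(-\dot u_t,0)$. By convexity in $t$, we have $v_t\leq v_0=-\dot u_0$ and $v_1\leq|\varphi|$. The $L^p$ speed is almost conserved, as in \cite{C1,D}: integration by parts and (\ref{geo}) give
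$$\frac d{dt}\int_Xv_t^p\,\mu_{u_t}=-\ve p\int_Xv_t^{p-1}\mu_0\geq-\ve p\Big(1+\int_Xv_0^p\,\mu_0\Big).$$
Hence $(1-\ve p)\int_Xv_0^p\,\mu_0\leq\|\varphi\|_p^p+\ve p$. The derivation of (\ref{tangent}) did not use the trace bound, so it applies to $\theta$ and gives $E_\theta(\varphi)-\kappa E(\varphi)\geq-\int_Xv_0h\,\mu_0-\kappa\ve/2$. Applying H\"older's inequality and letting $\ve\to0$, we get
$$E_\theta(\varphi)-\kappa E(\varphi)\geq-\frac a2\|\varphi\|_p.$$
Finally, $\eta=\theta-\tau\omega$ lies in $[K_X]$, and $E_\eta(\varphi)\geq E_\theta(\varphi)$ because $E_\omega(\varphi)\leq0$. By (\ref{K}), (\ref{E}) and (\ref{ent2}),
$$K_\chi(\varphi)\geq H(\varphi)-\frac\alpha4\|\varphi\|_1-\frac a2\|\varphi\|_p-C\geq\frac\alpha4\|\varphi\|_1-C.$$
Thus $K_\chi$ is proper, and existence and uniqueness follow as before.
\end{proof}

\end{document}
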